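\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem{problem}[equation]{Problem}

\title[Semistable sheaves of arbitrary rank on $\PP^3$]{Chern classes of semistable sheaves of arbitrary rank on $\PP^3$}
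\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the third Chern class of a semistable sheaf of any rank $r$ on $\PP^3$, and prove that the bound is attained whenever $c_1\equiv 0,\pm1 \pmod r$.
For these values of $c_1$ we classify the Chern classes of semistable sheaves of positive discriminant.
Such a classification was known up to rank four.
The main ingredient is an upper bound for the rank in terms of $c_1$ and $c_2$.
As an application, we disprove a conjecture of Schmidt: moduli spaces of sheaves with maximal third Chern class can be reducible, singular at stable points, and generically non-reduced along a component.
We also answer a question of Schmidt on the second Chern character.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}
Let $F$ be a torsion-free sheaf of rank $r$ on the complex projective space $\PP^3$, and regard its Chern classes as integers.
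We are interested in the values that $(r,c_1,c_2,c_3)$ can take when $F$ is semistable.

On $\PP^2$ the corresponding problem was solved in every rank by Dr\'ezet and Le Potier~\cite{DLP85}.
On $\PP^3$ one has to find the smallest $c_2$ for given $r$ and $c_1$, and then the largest $c_3$ for given $r$, $c_1$ and $c_2$.
Progress has been made one rank at a time.
In rank one the answer is the bound for the genus of a space curve by that of a plane curve.
Rank two is due to Hartshorne~\cite{Har80} and Okonek and Spindler~\cite{OS85}, rank three to Mir\'o-Roig~\cite{MR87}, and rank four to Schmidt~\cite{Sch21}.
Our first aim is a formula that holds in all ranks.

A second motivation comes from moduli spaces.
These are usually badly behaved on a threefold, but in the cases above they are well behaved when $c_3$ is maximal.
Following~\cite{Sch21}, let $E(r,c,d)$ be the largest $\ch_3$ of a $2$-semistable sheaf with $(\rk,c_1,\ch_2)=(r,c,d)$.
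Here $2$-semistability is a mild weakening of Gieseker semistability, recalled in \S\ref{subsec:stability}.

\begin{conjecture}[{Schmidt~\cite[Conjecture 1.5]{Sch21}}]\label{conj:schmidt}
Suppose there is a Gieseker semistable sheaf with $(\rk,c_1,\ch_2)=(r,c,d)$.
Then the moduli space of Gieseker semistable sheaves with Chern character $(r,c,d,E(r,c,d))$ is irreducible, and is smooth along the locus of stable sheaves.
\end{conjecture}

Schmidt proved this for $r\le4$.
The original form of the conjecture~\cite[Conjecture 1.2]{Sch20} assumes in addition that there are no strictly semistable sheaves.
Testing either form in higher rank requires knowing $E(r,c,d)$.

Finally, let $D(r,c)$ be the largest $\ch_2$ of a $\mu$-semistable sheaf of rank $r$ with $c_1=c$, and put $\widetilde D(\mu)=\sup\{D(r,c)/r : c/r=\mu\}$ for $\mu\in\QQ$.
Schmidt asks whether the inequality $d/r\le\widetilde D(c/r)$ suffices for the existence of a $\mu$-semistable sheaf with invariants $(r,c,d)$, and whether $\widetilde D$ is continuous~\cite[Question 1.2]{Sch21}.
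We will answer both parts.

\subsection{Main results}
After twisting we may assume $-r<c_1\le0$.
Our statements are simplest in terms of the Euler characteristic $\chi(F)$ and the following two quantities.

\begin{definition}
For a coherent sheaf $G$ on $\PP^3$, set
\[
\kappa(G)=-\ch_2(G)-\tfrac12c_1(G)=c_2(G)-\tfrac12c_1(G)\bigl(c_1(G)+1\bigr).
\]
For an integer $n\ge0$, let $p(n)$ be the least integer $m\ge0$ with $n\le\binom{m+1}{2}$.
\end{definition}

The integers $(r,c_1,\kappa,\chi)$ carry the same information as $(r,c_1,c_2,c_3)$, and $\kappa=c_2$ when $c_1\in\{-1,0\}$.
Throughout, $\binom m2=0$ for all integers $m\le1$.
Our first result bounds the rank. It is proved in \S\ref{sec:rank}.

\begin{theorem}\label{thm:rank}
A $\mu$-semistable sheaf $F$ of rank $r$ with $-r<c_1(F)<0$ satisfies
$r\le\binom{\kappa(F)+2}{2}$, that is, $\kappa(F)\ge p(r)-1$.
\end{theorem}

In \S\ref{sec:c3} we deduce a bound for the third Chern class.

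\begin{theorem}\label{thm:bound}
Let $F$ be a $2$-semistable sheaf of rank $r$ with $-r<c_1\le0$ and $(c_1,c_2)\ne(0,0)$. Then
\[
\chi(F)\le h^2(F)\le\binom{\kappa(F)-p(r+c_1)}{2}.
\]
\end{theorem}

For $c_1=0$ this reads
\begin{equation}\label{eq:c3}
c_3\le 4c_2-2r+2\binom{c_2-p(r)}{2}.
\end{equation}
In rank two it is Hartshorne's inequality $c_3\le c_2^2-c_2+2$.
Table~\ref{tab:c3} lists the first values.
The next result, proved in \S\ref{sec:existence}, shows that there are no further restrictions when $c_1\equiv0,\pm1\pmod r$.

\begin{theorem}[Classification]\label{thm:classification}
Let $r\ge2$ and $c_1\in\{0,-1,1-r\}$, and let $\kappa,\chi$ be integers with $(c_1,\kappa)\ne(0,0)$.
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a $2$-semistable sheaf with invariants $(r,c_1,\kappa,\chi)$.
\item There is a Gieseker stable sheaf with invariants $(r,c_1,\kappa,\chi)$.
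\item We have $\kappa\ge1$ if $c_1=0$, we have $\kappa\ge p(r)-1$ if $c_1\neq0$, and
\[
\chi\le\binom{\kappa-p(r+c_1)}{2}.
\]
\end{enumerate}
\end{theorem}

The excluded case $c_1=c_2=0$ is that of quasi-trivial sheaves, studied by Guimar\~aes and Jardim~\cite{GJ21}.

\begin{table}
\centering
\begin{tabular}{c r r r r r r r r}
\toprule
$c_2$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\midrule
$r=2$ & $0$ & $4$ & $8$ & $14$ & $22$ & $32$ & $44$ & $58$\\
$r=3$ & $-2$ & $2$ & $6$ & $12$ & $20$ & $30$ & $42$ & $56$\\
$r=4$ & $-4$ & $0$ & $4$ & $8$ & $14$ & $22$ & $32$ & $44$\\
\addlinespace
$r=5$ & $-6$ & $-2$ & $2$ & $6$ & $12$ & $20$ & $30$ & $42$\\
$r=6$ & $-8$ & $-4$ & $0$ & $4$ & $10$ & $18$ & $28$ & $40$\\
$r=7$ & $-10$ & $-6$ & $-2$ & $2$ & $6$ & $12$ & $20$ & $30$\\
\bottomrule
\end{tabular}
\medskip
\caption{The largest $c_3$ of a Gieseker semistable sheaf with $c_1=0$. The first three rows were known.}
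\label{tab:c3}
\end{table}

For $r\ge2$ and $c\ge1$, let $M(r,c)$ be the moduli space of Gieseker semistable sheaves of rank $r$ with $c_1=0$, $c_2=c$, and equality in~\eqref{eq:c3}.
By Theorem~\ref{thm:classification}, these are among the spaces in Conjecture~\ref{conj:schmidt}.
We prove the following in \S\ref{sec:moduli}.

\begin{theorem}\label{thm:moduli}
Conjecture~\ref{conj:schmidt} is false in both of its forms. More precisely:
\begin{enumerate}[label=(\roman*)]
\item $M(r,2)$ is reducible for every even $r\ge8$.
\item For $r\ge13$, the stable locus of $M(r,3)$ is reducible and singular. If $3\nmid r$, the stable locus is all of $M(r,3)$.
\item For $r\ge80$, the space $M(r,14)$ has a generically non-reduced component.
\item For $c\ge5$ and $r\ge c^2$, the space $M(r,c)$ has at least $c-2$ irreducible components.
\end{enumerate}
\end{theorem}

Our last result concerns the second Chern character, and is proved in \S\ref{subsec:ch2}.

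\begin{corollary}\label{cor:scaling}
We have $D(r,-1)=\frac32-p(r)$ for all $r\ge2$.
There is no $\mu$-semistable sheaf with $(\rk,c_1,\ch_2)=(11,-1,-\frac52)$, although $-\frac{5}{22}\le\widetilde D(-\frac1{11})$.
The function $\widetilde D$ is continuous.
\end{corollary}

\subsection{Related work and organization}
The closest work is that of Schmidt~\cite{Sch20,Sch21}, who analyzes walls in tilt stability for each rank $r\le4$, using an inequality of Macr\`i~\cite{Mac14}.
Theorem~\ref{thm:bound} recovers his upper bounds for $c_3$ in these ranks.
The complete list of Chern classes in rank two appears in~\cite{AJO26}.
In arbitrary rank, polynomial bounds for $c_3$ of reflexive sheaves were given by Bertone and Roggero~\cite{BR10} and by Lo and Zhang~\cite{LZ12}.
Improvements of the Bogomolov inequality on $\PP^3$ are due to Li~\cite{Li19a} and Koseki~\cite{Kos20}.
They are homogeneous in the Chern character, and Corollary~\ref{cor:scaling} shows that no such inequality can determine $D(r,-1)$.

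The only deep input to our upper bounds is the classical Bogomolov inequality.
Turning a cohomology class into an extension and applying this inequality to the result is Reider's method~\cite{Rei88}.
Evaluation maps and inductions on the discriminant have been used to sharpen it, notably by Li~\cite{Li19b}, and Schmidt controls $H^2$ through morphisms to $\OO(-4)[1]$.
Here we take extensions by $\OO(-4)$ and $\OO(-1)$, and compare all their Harder--Narasimhan factors at once by means of the subadditive function $p$.

Most of our extremal sheaves are kernels of evaluation maps, as in Lazarsfeld~\cite{Laz86}.
Related kernels on $\PP^3$ appear in~\cite{JMT16,GJ21}.
The linear series that we use for $c_1=0$ are the extremal ones in Max Noether's theorem on plane curves (see~\cite{Har86}).
The pathologies in Theorem~\ref{thm:moduli} are imported from curves.
Part (ii) rests on the degeneration of cubics studied by Freiermuth and Trautmann~\cite{FT02}, and part (iii) on Mumford's example~\cite{Mum62}.

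Section~\ref{sec:prelim} fixes notation and describes the extensions that we need.
We bound the rank in \S\ref{sec:rank} and the third Chern class in \S\ref{sec:c3}.
In \S\ref{sec:existence} we construct sheaves attaining the bounds, and in \S\ref{sec:moduli} we study their moduli.
Section~\ref{sec:questions} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stability}\label{subsec:stability}
Semistable sheaves are assumed to be torsion-free, except in \S\ref{sec:moduli}, where one-dimensional sheaves also occur.
The slope of a nonzero torsion-free sheaf $F$ is $\mu(F)=c_1(F)/\rk F$.
We call $F$ \emph{$2$-semistable} if
\[
\left(\mu(F_1),\frac{\ch_2(F_1)}{\rk F_1}\right)\le\left(\mu(F),\frac{\ch_2(F)}{\rk F}\right)
\]
in the lexicographic order for all nonzero subsheaves $F_1\subseteq F$.
We call it \emph{$2$-stable} if the inequality is strict whenever $\rk F_1<\rk F$.
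This is called $2$-Gieseker (semi)stability in~\cite{Sch21}.
Each of the following properties implies the next: $\mu$-stable, $2$-stable, Gieseker stable, Gieseker semistable, $2$-semistable, $\mu$-semistable.
Our general reference is~\cite{HL10}.

A torsion-free sheaf $G$ has a filtration whose quotients are $\mu$-stable, with non-increasing slopes.
We call these quotients the \emph{factors} of $G$, and their slopes the \emph{slopes} of $G$.
For an interval $I$, we write $G_I$ for the subquotient of $G$ made up of the factors with slope in $I$.

\subsection{Numerical invariants}
Put $s(G)=\rk G+c_1(G)$.
Both $s$ and $\kappa$ are integer-valued and additive in exact sequences.
We have $\kappa(\OO(-1))=0$ and $\kappa(\OO(-4))=-6$.
The Riemann--Roch formula $\chi=\ch_3+2\ch_2+\frac{11}6c_1+\rk$ and the definitions give
\begin{equation}\label{eq:twist}
\kappa(G(-1))=\kappa(G)+c_1(G),\qquad \chi(G)-\chi(G(-1))=s(G)-\kappa(G).
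\end{equation}
If $G$ is torsion-free, then $\ch_2(G^\vee)=\ch_2(G^{\vee\vee})\ge\ch_2(G)$, so $\kappa(G^{\vee\vee})\le\kappa(G)$.
If $G$ is reflexive, then
\begin{equation}\label{eq:dual}
\kappa(G^\vee)=\kappa(G)+c_1(G),\qquad \kappa(G^\vee(-1))=\kappa(G).
\end{equation}
The Bogomolov inequality~\cite[Theorem 7.3.1]{HL10} says that a $\mu$-semistable sheaf $G$ of slope $-m$ satisfies
\begin{equation}\label{eq:bog}
\kappa(G)\ge\tfrac12m(1-m)\rk G=\tfrac m2\,s(G).
\end{equation}

The identity $\binom{a+b+1}2=\binom{a+1}2+\binom{b+1}2+ab$ shows that for $x,y\ge0$,
\begin{equation}\label{eq:p}
p(x)\le p(x+y)\le p(x)+p(y)\le p(x)+y.
\end{equation}
For $x\ge0$ we also set $\varphi(x)=\binom{x+2}2-1=\frac12x(x+3)$, so that
\begin{equation}\label{eq:phi}
\varphi(x+y)=\varphi(x)+\varphi(y)+xy.
\end{equation}

\subsection{Extensions by line bundles}
A subspace $U\subseteq\Ext^1(F,\OO(-a))$ determines an extension
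\begin{equation}\label{eq:ext}
0\to U^*\otimes\OO(-a)\to F'\to F\to0
\end{equation}
whose connecting map $\Hom(U^*\otimes\OO(-a),\OO(-a))=U\to\Ext^1(F,\OO(-a))$ is the inclusion.

\begin{lemma}\label{lem:ext}
Let $a\ge1$, let $F$ be $\mu$-semistable of slope $\mu>-a$, and let $F'$ be as in~\eqref{eq:ext}, with $h=\dim U\ge1$.
\begin{enumerate}[label=(\roman*)]
\item $F'$ is torsion-free and its slopes lie in $(-a,\mu]$.
\item If $\mu=0$, the subsheaf $F'_{\{0\}}$ maps injectively to $F$.
\item If $\mu>0$, then $c_1(F'_{(0,\mu]})<c_1(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As an extension of torsion-free sheaves, $F'$ is torsion-free.
Let $P\subseteq F'$ be a subsheaf, and let $K$ and $\overline P$ be the kernel and image of $P\to F$. Then
\begin{equation}\label{eq:sub}
c_1(P)\le-a\rk K+\mu\rk\overline P.
\end{equation}
Hence the slopes of $F'$ are at most $\mu$.

Suppose that the last factor $Q$ of $F'$ has slope at most $-a$.
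Then $\Hom(F,Q)=0$, so the map $U^*\otimes\OO(-a)\to Q$ is nonzero.
Since $Q$ is $\mu$-stable, it has rank one and $Q^{\vee\vee}=\OO(-a)$.
Thus $\Hom(F',\OO(-a))\ne0$.
This is impossible, because $\Hom(F,\OO(-a))=0$ and the connecting map is injective.
Part (i) follows.

For (ii), apply~\eqref{eq:sub} to $P=F'_{\{0\}}$ to get $K=0$.
For (iii), take $P=F'_{(0,\mu]}$.
By~\eqref{eq:sub} we have $c_1(P)\le c_1(F)$, and equality forces $\rk P=\rk F$.
In that case $F'/P$ has rank $h$ and first Chern class $-ah$, which contradicts (i).
\end{proof}

\section{On the rank}\label{sec:rank}
In this section we prove Theorem~\ref{thm:rank}.
The induction requires a version for sheaves that need not be semistable.

\begin{proposition}\label{prop:rank}
Let $G$ be a torsion-free sheaf, possibly zero, all of whose slopes lie in $(-1,0)$.
Then $\kappa(G)\ge0$ and $\rk G\le\varphi(\kappa(G))+1$.
Consequently,
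\[
p(\rk G)\le\kappa(G)+1,\qquad -c_1(G)\le\varphi(\kappa(G)),\qquad s(G)\le\varphi(\kappa(G)).
\]
\end{proposition}

\begin{proof}
The first displayed inequality restates the bound on the rank.
The other two follow from it, since $-c_1(G)$ and $s(G)$ are at most $\rk G-1$ when $G\ne0$.

Write $r=\rk G$ and $\kappa=\kappa(G)$.
By~\eqref{eq:bog}, each factor of $G$ contributes at least $1$ to $\kappa$.
So $\kappa\ge0$, with equality only for $G=0$.
We induct on $\kappa$.
If $G$ has several factors, the claim follows from the induction hypothesis, because~\eqref{eq:phi} gives $\varphi(x)+\varphi(y)+2\le\varphi(x+y)+1$ for $x,y\ge1$.
We may therefore assume that $G$ is $\mu$-stable.
Passing to $G^{\vee\vee}$ does not increase $\kappa$, and passing then to $G^\vee(-1)$ preserves it.
So we may assume that $G$ is reflexive of slope $-m$ with $0<m\le\frac12$.
Put $j=mr=-c_1(G)$.

\smallskip
\emph{Case 1: $\Ext^1(G,\OO(-4))\ne0$.}
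Choose a non-split extension
\[
0\to\OO(-4)\to G'\to G\to0.
\]
By Lemma~\ref{lem:ext}, the slopes of $G'$ lie in $(-4,-m]$.
Let $A=G'_{(-1,0)}$, $T=G'_{(-4,-1]}$ and $a=\rk A$.
By additivity,
\[
\kappa(A)+\kappa(T)=\kappa-6,\qquad s(A)+s(T)=s(G)-3.
\]
Each factor of $T$ has $s\le0$ and slope greater than $-4$, so~\eqref{eq:bog} gives $\kappa(T)\ge2s(T)$.
Moreover $s(G)=(1-m)r$ and $s(A)\le(1-m)a$. Therefore
\[
\kappa-\kappa(A)=6+\kappa(T)\ge2\bigl(s(G)-s(A)\bigr)\ge2(1-m)(r-a).
\]
If $a<r$, the right-hand side is at least $r-a$.
If $a\ge r$, then $T$ is zero or has rank one and $c_1(T)\in\{-1,-2,-3\}$, so $\kappa(T)\ge-3$ by~\eqref{eq:bog}.
In both cases
\[
\kappa(A)\le\kappa-\max\{1,r-a\}.
\]
The induction hypothesis applies to $A$, and~\eqref{eq:p} yields
\[
p(r)\le p(a)+\max\{0,r-a\}\le\kappa(A)+1+\max\{0,r-a\}\le\kappa+1.
\]

\smallskip
\emph{Case 2: $\Ext^1(G,\OO(-4))=0$.}
By Serre duality $H^2(G)=0$.
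Stability gives $H^0(G)=0$ and $H^3(G(-1))^*=\Hom(G,\OO(-3))=0$.
Hence $\chi(G)\le0$ and $\chi(G(-1))\ge-h^1(G(-1))$.
Let $E=G^\vee$ and $h=\dim\Ext^1(E,\OO(-1))$.
Since $G(-1)=\mathcal{H}om(E,\OO(-1))$, the local-to-global spectral sequence gives $h^1(G(-1))\le h$.
By~\eqref{eq:twist} we conclude that
\begin{equation}\label{eq:rkjh}
r\le\kappa+j+h.
\end{equation}
If $h=0$, then $j\le r/2$ gives $r\le2\kappa\le\varphi(\kappa)+1$.

Assume $h\ge1$, and form the extension $0\to\OO(-1)^{h}\to E'\to E\to0$ given by the whole of $\Ext^1(E,\OO(-1))$.
The sheaf $E$ is $\mu$-stable of slope $m$, so the slopes of $E'$ lie in $(-1,m]$ by Lemma~\ref{lem:ext}.
Set
\[
P=E'_{(0,m]},\qquad Z=E'_{\{0\}},\qquad N=E'_{(-1,0)},\qquad u=j-c_1(P).
\]
Lemma~\ref{lem:ext}(iii) gives $u\ge1$.
Comparing first Chern classes gives $h=u-c_1(N)$.
By~\eqref{eq:dual} we have $\kappa(E')=\kappa(E)=\kappa-j$, and then~\eqref{eq:twist} gives
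\[
\kappa=u+\kappa(P(-1))+\kappa(Z)+\kappa(N).
\]
The slopes of $P(-1)$ and of $N$ lie in $(-1,0)$, and the last three terms are non-negative by~\eqref{eq:bog}.
Since $u\ge1$, the induction hypothesis applies to $P(-1)$ and to $N$.
As $c_1(P)=s(P(-1))$, it gives
\[
c_1(P)-c_1(N)\le\varphi\bigl(\kappa(P(-1))\bigr)+\varphi\bigl(\kappa(N)\bigr)\le\varphi(\kappa-u).
\]
Now~\eqref{eq:rkjh} becomes
\[
r\le\kappa+2u+c_1(P)-c_1(N)\le\kappa+2u+\varphi(\kappa-u).
\]
Finally, by~\eqref{eq:phi},
\[
\varphi(\kappa)+1-\bigl(\kappa+2u+\varphi(\kappa-u)\bigr)=(u-1)(\kappa-u)+\tfrac12(u-1)(u-2).
\]
This is non-negative because $1\le u\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Apply Proposition~\ref{prop:rank} to $F$.
\end{proof}

Duality turns this into a statement about slopes close to $-4$.

\begin{corollary}\label{cor:dual}
Let $B$ be a torsion-free sheaf of rank $b\ge0$ whose slopes lie in $(-4,-2)$, and put $\beta=c_1(B)+4b$.
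Then $\kappa(B)\ge p(b)+2\beta-6b$.
\end{corollary}

\begin{proof}
Since $p$ is subadditive and the other terms are additive, we may assume that $B$ is $\mu$-stable.
We may also assume that it is reflexive.
Then $G=B^\vee(-4)$ is $\mu$-stable, with $c_1(G)=-\beta$ and slope $-m\in(-2,0)$.
Expanding the Chern character gives $\kappa(B)=\kappa(G)+3\beta-6b$.
So we must show that $\kappa(G)+\beta\ge p(b)$.
If $m<1$, this follows from Proposition~\ref{prop:rank} and $\beta\ge1$.
If $1\le m<2$, then~\eqref{eq:bog} gives $\kappa(G)+\beta\ge\frac12m(3-m)b\ge b\ge p(b)$.
\end{proof}

\section{The third Chern class}\label{sec:c3}
To bound $h^2(F)$ we extend $F$ by $h^2(F)$ copies of $\OO(-4)$.
The next proposition estimates $\kappa$ for the resulting sheaf.

\begin{proposition}\label{prop:key}
Let $0\le j<\rho$ and $h\ge1$ be integers.
Let $G$ be a torsion-free sheaf of rank $\rho+h$ with $c_1(G)=-j-4h$.
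Assume that its slopes lie in $(-4,0)$ and are at most $-j/\rho$. Then
\[
\kappa(G)+6h\ge p(\rho-j)+p(h)+1.
\]
\end{proposition}

\begin{proof}
Let $A=G_{(-1,0)}$, $T=G_{[-2,-1]}$ and $B=G_{(-4,-2)}$. Put
\[
b=\rk B,\quad\beta=c_1(B)+4b,\quad t=-s(T),\quad u=h-b,\quad y=\beta+3u-t.
\]
Then $t\ge0$ and $\beta\ge0$, and $\beta\ge1$ if $b\ge1$.
From $s(G)=\rho-j-3h$ and $s(B)=\beta-3b$ we get $s(A)=\rho-j-y$.
Proposition~\ref{prop:rank}, the inequality~\eqref{eq:bog} and Corollary~\ref{cor:dual} give, respectively,
\[
\kappa(A)\ge p(s(A)+1)-1,\qquad\kappa(T)\ge-t,\qquad\kappa(B)\ge p(b)+2\beta-6b.
\]
Adding these, we obtain
\begin{equation}\label{eq:three}
\kappa(G)+6h\ge\bigl[p(\rho-j-y+1)+y-1\bigr]+p(b)+(\beta+3u).
\end{equation}

Write $u^+=\max\{u,0\}$. We claim that
\begin{equation}\label{eq:y}
y\ge1-u^+.
\end{equation}
Let $m=j/\rho$, so $0\le m<1$.
We have $\rk A+\rk T=\rho+u$ and
\[
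j+\beta+4u=-c_1(A)-c_1(T)\ge m\rk A+\rk T+t.
\]
This rearranges to $y\ge(1-m)(\rk T-u)$.
If $\rk T>u$, then $y\ge1$.
If $1\le\rk T\le u$, then $y\ge\rk T-u\ge1-u$.
In the remaining case $T=0$ and $u\ge0$.
Then $y=\beta+3u\ge1$, since $u=0$ implies $b=h\ge1$.
This proves~\eqref{eq:y}.

We now bound the three terms of~\eqref{eq:three}.
By~\eqref{eq:p}, the first is at least $p(\rho-j)$ if $y\ge1$, and at least $p(\rho-j)+y-1$ if $y\le0$.
So by~\eqref{eq:y} it is at least $p(\rho-j)-u^+$.
The second is at least $p(h)-u^+$, again by~\eqref{eq:p}.
It remains to check that $\beta+3u-2u^+\ge1$.
For $u>0$ this number is $\beta+u$.
For $u\le0$ it is $y+t$, and $y\ge1$ by~\eqref{eq:y}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Write $\kappa=\kappa(F)$.
If $c_1=0$, then $\kappa=c_2\ge1$ by~\eqref{eq:bog} and our hypothesis.
So in all cases a subsheaf $\OO\subseteq F$ would violate $2$-semistability.
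Hence $H^0(F)=0$ and $\chi(F)\le h^2(F)$.

Let $h=h^2(F)=\dim\Ext^1(F,\OO(-4))$. We may assume $h\ge1$.
Since $h\le\binom{p(h)+1}2$, it suffices to prove
\begin{equation}\label{eq:goal}
\kappa\ge p(r+c_1)+p(h)+1.
\end{equation}
Let $0\to\OO(-4)^h\to F'\to F\to0$ be the extension given by the whole $\Ext$ group.
Then $\kappa(F')=\kappa-6h$, and the slopes of $F'$ lie in $(-4,\mu(F)]$ by Lemma~\ref{lem:ext}.
If $c_1<0$, then~\eqref{eq:goal} is Proposition~\ref{prop:key} for $G=F'$, $\rho=r$ and $j=-c_1$.

Suppose $c_1=0$.
Let $Z=F'_{\{0\}}$, $z=\rk Z$ and $\rho=r-z$.
The quotient $G=F'/Z$ has rank $\rho+h$, first Chern class $-4h$, and slopes in $(-4,0)$.
In particular $\rho\ge1$.
With $q=p(\rho)$, Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:quot}
\kappa-\kappa(Z)\ge q+p(h)+1.
\end{equation}
By Lemma~\ref{lem:ext}(ii), $Z$ is a subsheaf of $F$.
So $2$-semistability gives $r\kappa(Z)\ge z\kappa$, that is, $\rho\,\kappa(Z)\ge z(\kappa-\kappa(Z))$.
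Since $\kappa-\kappa(Z)\ge q+2$ and $\rho\le(q+1)(q+2)$, it follows that $z\le(q+1)\kappa(Z)$.
Therefore
\[
r=\rho+z\le\binom{q+1}2+(q+1)\kappa(Z)\le\binom{q+\kappa(Z)+1}2.
\]
Thus $p(r)\le q+\kappa(Z)$, and~\eqref{eq:goal} follows from~\eqref{eq:quot}.
\end{proof}

\section{Existence}\label{sec:existence}

\subsection{Extremal sheaves}
We now construct sheaves attaining our bounds.
Fix a plane $H\subset\PP^3$.
Note that $\kappa(\OO_H(n))=-n$ for all $n$, and $\chi(\OO_H(-n))=\binom{n-1}2$ for $n\ge1$.

\begin{lemma}\label{lem:kernel}
Let $X\subset\PP^3$ be a plane or an integral curve, and let $Q$ be a torsion-free sheaf of rank one on $X$.
Let $W\subseteq H^0(Q)$ be a subspace of dimension $r$ that generates $Q$.
Then $K=\ker(W\otimes\OO\to Q)$ is $2$-stable of rank $r$, with $\kappa(K)=-\kappa(Q)$ and $\chi(K)=r-\chi(Q)$.
\end{lemma}

\begin{proof}
The invariants follow from additivity, and $c_1(K)$ is $-1$ for a plane and $0$ for a curve.
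Let $K_1\subset K$ have rank $r_1$ with $0<r_1<r$.
Then $c_1(K_1)\le0$, and if $c_1(K_1)<0$ we have $\mu(K_1)<\mu(K)$.

Suppose $c_1(K_1)=0$.
The determinant of the inclusion $K_1\to W\otimes\OO$ is a map $\OO\to\bigwedge^{r_1}W\otimes\OO$, hence is constant.
So $K_1\subseteq W_1\otimes\OO$ for a subspace $W_1\subset W$ of dimension $r_1$.
The quotient $(W_1\otimes\OO)/K_1$ is supported in codimension at least two.
It surjects onto the subsheaf of $Q$ generated by $W_1$, which has rank one on $X$.
Hence $X$ is a curve and $\ch_2(K_1)\le-\deg X=\ch_2(K)<0$.
It follows that $\ch_2(K_1)/r_1<\ch_2(K)/r$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $n\ge1$ and $k=p(n)-1$, and let $\Gamma\subset H$ be any set of $\binom{k+2}2-n$ points, with ideal sheaf $I_\Gamma\subseteq\OO_H$.
Then $I_\Gamma(k)$ is globally generated and $h^0(I_\Gamma(k))=\chi(I_\Gamma(k))=n$.
\end{lemma}

\begin{proof}
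Since $n>\binom{k+1}2$, the set $\Gamma$ has at most $k$ points.
Its ideal sheaf is therefore $k$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Clearly (ii) implies (i).
By~\eqref{eq:bog} and Theorems~\ref{thm:rank} and~\ref{thm:bound}, (i) implies (iii).

Assume (iii).
The kernel of a surjection from a $2$-stable sheaf onto the skyscraper sheaf of a point is $2$-stable.
It has the same $r$, $c_1$ and $\kappa$, and its Euler characteristic is smaller by one.
So it is enough to find a $2$-stable sheaf with $\chi=\binom{\kappa-p(r+c_1)}2$.

\smallskip
\emph{Case $c_1=0$.}
If $\kappa<p(r)$, apply Lemma~\ref{lem:kernel} to all sections of a line bundle of degree $r-1$ on a smooth rational curve of degree $\kappa$.
The kernel has $\chi=0$, as required.

If $\kappa\ge p(r)$, let $C\subset H$ be a smooth curve of degree $\kappa$.
Take $k$ and $\Gamma\subset C$ as in Lemma~\ref{lem:points} with $n=r$.
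Since $k<\kappa$, the space $W=H^0(I_\Gamma(k))$ injects into the sections of $Q=\OO_C(k)(-\Gamma)$, and it generates $Q$.
The kernel $K$ of Lemma~\ref{lem:kernel} has
\[
\chi(K)=\chi(\OO_H(k))-\chi(\OO_C(k))=\chi(\OO_H(k-\kappa))=\binom{\kappa-p(r)}2.
\]

\smallskip
\emph{Case $c_1=-1$.}
If $\kappa<p(r-1)$, then $\kappa=p(r)-1$.
Take $\Gamma$ as in Lemma~\ref{lem:points} with $n=r$, and apply Lemma~\ref{lem:kernel} to all sections of $I_\Gamma(\kappa)$.
The kernel has $\chi=0$.

If $\kappa\ge p(r-1)$, take $k$ and $\Gamma$ as in Lemma~\ref{lem:points} with $n=r-1$, and put $e=\kappa-k\ge1$.
Choose a nonzero $g\in H^0(I_\Gamma(\kappa))$ and a form $f$ of degree $e$ on $H$ coprime to $g$.
The space
\[
W=f\cdot H^0(I_\Gamma(k))\oplus\CC g
\]
has dimension $r$ and generates a subsheaf $Q\subseteq\OO_H(\kappa)$ of finite colength.
A local function $v$ satisfies $vg\in fI_\Gamma$ if and only if $f$ divides $v$, since $g$ vanishes on $\Gamma$ and is coprime to $f$.
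So there is an exact sequence
\[
0\to I_\Gamma(k)\xrightarrow{\ f\ }Q\to\OO_C\to0,
\]
where $C\subset H$ is the curve $f=0$.
The kernel $K$ of Lemma~\ref{lem:kernel} has $\kappa(K)=\kappa$ and
\[
\chi(K)=1-\chi(\OO_C)=\binom{e-1}2=\binom{\kappa-p(r-1)}2.
\]

\smallskip
\emph{Case $c_1=1-r$.}
Let $x$ be an equation of $H$.
Since $r\le\binom{\kappa+2}2$, there are forms $g_1,\dots,g_r$ of degree $\kappa$ that are linearly independent modulo $x$.
Define $F$ by
\[
0\to\OO(-\kappa-1)\xrightarrow{(x,g_1,\dots,g_r)}\OO(-\kappa)\oplus\OO(-1)^r\to F\to0.
\]
The first map vanishes only in codimension at least two, so $F$ is torsion-free.
There is an exact sequence $0\to\OO(-1)^r\to F\to\OO_H(-\kappa)\to0$.
Hence $c_1(F)=1-r$, $\kappa(F)=\kappa$ and $\chi(F)=\binom{\kappa-1}2$.

If $F$ were not $\mu$-stable, then $F(1)$ would have a torsion-free quotient $Q$ of rank $q$, with $0<q<r$ and $c_1(Q)\le0$.
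The map $\OO^r\to Q$ is generically surjective, so $Q$ contains $\OO^q$.
This forces $Q^{\vee\vee}\cong\OO^q$, and so $\Hom(F(1),\OO)\ne0$.
But an element of this group is a relation $ax+\sum b_ig_i=0$ with constant $b_i$, and every such relation is trivial.
\end{proof}

\subsection{The second Chern character}\label{subsec:ch2}
The sheaves with $c_1=-1$ also settle Schmidt's question.

\begin{proof}[Proof of Corollary~\ref{cor:scaling}]
For $c_1=-1$ we have $\ch_2=\frac12-\kappa$.
So Theorems~\ref{thm:rank} and~\ref{thm:classification} give $D(r,-1)=\frac32-p(r)$.
In particular $D(11,-1)=-\frac72<-\frac52$.
On the other hand, the kernel of $H^0(\OO(5))\otimes\OO\to\OO(5)$ is $\mu$-semistable by Flenner~\cite[Corollary 2.2]{Fle84}.
It has $(\rk,c_1,\ch_2)=(55,-5,-\frac{25}2)$, so $\widetilde D(-\frac1{11})\ge-\frac5{22}$.

For continuity, put $\delta(\mu)=\frac12\mu^2-\widetilde D(\mu)$.
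This is the infimum of the quantity $\frac12\mu^2-\ch_2/\rk$, which is non-negative, over all $\mu$-semistable reflexive sheaves of slope $\mu$.
The quantity is invariant under duality and additive under reflexive tensor products.
Both operations preserve $\mu$-semistability~\cite[Theorem 3.1.4]{HL10}.
Hence $\delta$ is even and subadditive, and $|\delta(\mu)-\delta(\mu')|\le\delta(|\mu-\mu'|)$.

Since $p(r)<\sqrt{2r}+\frac12$, the formula for $D(r,-1)$ gives $\delta(1/r)\le\sqrt{2/r}$ for $r\ge2$.
The greedy algorithm writes a rational number $0<x<1$ as a finite sum $\sum1/r_i$ with $r_1\ge2$ and $r_{i+1}>r_i(r_i-1)$.
In particular $r_{i+1}\ge\frac32r_i$. Therefore
\[
\delta(x)\le\sqrt{2x}\,\sum_{i\ge0}\left(\tfrac23\right)^{i/2}\le8\sqrt x,
\]
and $\delta$ is continuous.
\end{proof}

\section{Moduli spaces}\label{sec:moduli}
When the rank is large compared with $c_2$, the space $M(r,c)$ contains moduli spaces of sheaves on curves as open subsets.
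We make this precise and deduce Theorem~\ref{thm:moduli}.

Fix $r\ge2$ and $c\ge1$.
Let $\mathfrak{Coh}$ be the stack of coherent sheaves on $\PP^3$.
Let $\mathfrak L\subset\mathfrak{Coh}$ be the open substack of sheaves $L$ with $\chi(L(n))=cn+r$ for all $n$ and $H^1(L(-4))=0$.
Such an $L$ is $(-3)$-regular, hence globally generated with $h^0(L)=r$.
The sheaf
\[
K(L)=\ker\bigl(H^0(L)\otimes\OO\to L\bigr)
\]
has rank $r$, $c_1=0$, $c_2=c$ and $\chi=0$.

\begin{proposition}\label{prop:open}
The assignment $L\mapsto K(L)$ is an open immersion $\mathfrak L\to\mathfrak{Coh}$.
\end{proposition}

\begin{proof}
Let $\pi\colon S\times\PP^3\to S$ be the projection.
If $\mathcal L$ is an $S$-flat family in $\mathfrak L$, then $\pi_*\mathcal L$ is locally free and commutes with base change.
So $K(\mathcal L)=\ker(\pi^*\pi_*\mathcal L\to\mathcal L)$ is a flat family, and this defines the morphism.

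For $L$ in $\mathfrak L$, Serre duality gives $\Ext^i(L,\OO)=H^{3-i}(L(-4))^*=0$ for $i\le2$.
Applying $\Hom(-,\OO)$ to the sequence defining $K(L)$ yields
\begin{equation}\label{eq:recover}
\Hom(K(L),\OO)=H^0(L)^*,\qquad\Ext^1(K(L),\OO)=0.
\end{equation}
Thus the inclusion $K(L)\subset H^0(L)\otimes\OO$ is the canonical map to $\Hom(K(L),\OO)^*\otimes\OO$.

Now let $\mathcal F$ be an $S$-flat family whose fiber at $t\in S$ is $K(L)$.
By~\eqref{eq:recover} and the base change theorem for $\Ext$, the sheaf $\pi_*\mathcal{H}om(\mathcal F,\OO)$ is locally free near $t$ and commutes with base change there.
Let $\mathcal W$ be its dual.
The canonical map $\mathcal F\to\pi^*\mathcal W$ is injective on the fiber at $t$.
After shrinking $S$, it is injective on all fibers and has a flat cokernel $\mathcal L$, with fiber $L$ at $t$.
After shrinking again, $\mathcal L$ is a family in $\mathfrak L$ and $\mathcal W\to\pi_*\mathcal L$ is an isomorphism.
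Hence $\mathcal F\cong K(\mathcal L)$ canonically.

This shows that the sheaves $K(L)$ form an open substack of $\mathfrak{Coh}$.
By~\eqref{eq:recover}, the construction $\mathcal F\mapsto\mathcal L$ on this substack is inverse to $K$.
\end{proof}

Let $\mathfrak L^s\subseteq\mathfrak L$ be the open substack where both $L$ and $K(L)$ are Gieseker stable.
By Lemma~\ref{lem:kernel}, it contains every $L$ in $\mathfrak L$ that is torsion-free of rank one on an integral curve.
Suppose that $r>\binom{c-1}2$.
Then $p(r)\ge c-1$, so the sheaves in $M(r,c)$ have $\chi=0$.
Proposition~\ref{prop:open} therefore identifies the coarse moduli space of $\mathfrak L^s$ with an open subscheme of $M(r,c)$.

Write $H_{c,g}$ for the open subscheme of the Hilbert scheme of $\PP^3$ parameterizing smooth connected curves of degree $c$ and genus $g$.

\begin{corollary}\label{cor:picard}
Suppose $r>\binom{c-1}2$ and $r\ge4c+g$.
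Then the relative Picard scheme $U_g$ of line bundles of degree $r+g-1$ on the universal curve over $H_{c,g}$ is an open subscheme of the stable locus of $M(r,c)$.
The subschemes $U_g$ for different $g$ are disjoint.
\end{corollary}

\begin{proof}
For such a line bundle $L$ we have $\chi(L)=r$ and $\deg L(-4)\ge2g-1$, so $L$ lies in $\mathfrak L^s$.
A flat deformation of $L$ is locally generated by one element, by Nakayama's lemma.
It is therefore a line bundle on a flat deformation of the curve.
So these sheaves form an open substack of $\mathfrak L^s$, with coarse moduli space $U_g$.
Disjointness holds because $K(L)$ determines $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Part (i):
By Corollary~\ref{cor:picard}, conics give a non-empty open set $U_0$ of stable points of $M(r,2)$.
Let $\ell_1,\ell_2$ be disjoint lines and $L_i=\OO_{\ell_i}(\frac r2-1)$.
Since $r\ge8$, the sheaf $L=L_1\oplus L_2$ lies in $\mathfrak L$.
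By Lemma~\ref{lem:kernel}, $K(L)=K(L_1)\oplus K(L_2)$ is a sum of two stable sheaves with the same Hilbert polynomial, so it is polystable.
Every small deformation of $L$ is again a line bundle on two disjoint lines.
By Proposition~\ref{prop:open}, $K(L)$ has a neighborhood in $\mathfrak{Coh}$ consisting of decomposable sheaves.
As $K(L)$ is polystable, its class is not in the closure of the stable locus of $M(r,2)$.
So $M(r,2)$ is reducible.

Part (ii):
Twisted cubics and smooth plane cubics give disjoint non-empty open subsets $U_0$ and $U_1$ of the stable locus, which is therefore reducible.
To find a singular point, choose a basis $f_0,\dots,f_3$ of binary cubic forms such that $(f_0:f_1:f_2)$ is the normalization of a nodal plane cubic.
Put
\[
\nu_t=(f_0:f_1:f_2:tf_3)\colon\PP^1\to\PP^3,\qquad L_t=\nu_{t*}\OO_{\PP^1}(r-1).
\]
The sheaves $L_t$ form a flat family.
They lie in $\mathfrak L^s$, since they are torsion-free of rank one on integral curves and $H^1(L_t(-4))=H^1(\OO_{\PP^1}(r-13))=0$.
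For $t\ne0$ they lie in $U_0$.

The moduli space of semistable sheaves on a plane with Hilbert polynomial $3n+r$ is irreducible, by Le Potier~\cite{LP93}.
So $L_0$ is also a limit of line bundles on smooth plane cubics.
Thus the stable point $K(L_0)$ lies in the closures of both $U_0$ and $U_1$.
It has no irreducible neighborhood, so it is a singular point.

A strictly semistable sheaf in $M(r,3)$ has a subsheaf of rank $r_1$, with $0<r_1<r$, $c_1=0$ and $c_2=3r_1/r$.
This is impossible when $3\nmid r$.
In particular, $M(13,3)$ contradicts both forms of Conjecture~\ref{conj:schmidt}.

Part (iii):
We have $80=4\cdot14+24$ and $80>\binom{13}2$, so Corollary~\ref{cor:picard} applies with $(c,g)=(14,24)$.
Mumford~\cite{Mum62} showed that $H_{14,24}$ has a generically non-reduced irreducible component.
The morphism $U_{24}\to H_{14,24}$ is smooth and surjective, with irreducible fibers.
So $U_{24}$ has such a component too.

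Part (iv):
For each $0\le g\le c-3$ there are smooth connected curves of degree $c$ and genus $g$ in $\PP^3$~\cite[\S IV.6]{Har77}.
The hypotheses of Corollary~\ref{cor:picard} hold for all these $g$, since $c^2\ge5c-3$.
We obtain $c-2$ disjoint non-empty open subsets of $M(r,c)$.
\end{proof}

\section{Further questions}\label{sec:questions}
Theorems~\ref{thm:rank} and~\ref{thm:bound} apply to all values of $c_1$ in their stated ranges, but we have proved sharpness only for $c_1\equiv0,\pm1\pmod r$.
For the other values, the proof of Proposition~\ref{prop:key} makes only partial use of the restriction on the slopes, and we do not expect equality in general.

\begin{problem}
Determine $D(r,c)$ and $E(r,c,d)$ when $c\not\equiv0,\pm1\pmod r$.
\end{problem}

Our extremal sheaves with $c_1=0$ are neither reflexive nor $\mu$-stable.
Both conditions may impose further restrictions on the Chern classes.

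\begin{question}
For which $r$ and $c_2$ is equality in~\eqref{eq:c3} attained by a $\mu$-stable reflexive sheaf?
\end{question}

Conjecture~\ref{conj:schmidt} holds up to rank four and fails in rank eight, and all our counterexamples have $c_1=0$.

\begin{question}
What is the smallest rank in which Conjecture~\ref{conj:schmidt} fails? Does it hold when $r$ and $c_1$ are coprime?
\end{question}

\end{document}
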